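# Structure of binary clusters: a proof that the icosahedron is the ground state

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the 13-atom binary Lennard-Jones cluster made of one small atom and twelve large ones, with no constraint on their positions. Let $\alpha$ be the size ratio and $\lambda$ the depth of the unlike well relative to the large–large well. We prove that the centred regular icosahedron is the unique global minimum of the energy whenever $\alpha\ge1.1086$ and $\lambda\ge6.4\,[2\alpha/(1+\alpha)]^{12}$. The proof is analytic and uses no search over configurations. The dependence on $\alpha$ is of the right order, since at large size ratio the constant 6.4 cannot be replaced by 2.5. For equal well depths we show that the regular icosahedron is unstable when $\alpha\ge1.585$, and that an icosahedral cage is the limiting ground state around a large droplet of tiny atoms. Previous icosahedral ground states of free Lennard-Jones clusters rest on numerical searches, and proofs of global optimality have reached seven atoms.

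## I. Introduction

Icosahedra are a standard ingredient in the description of clusters, supercooled liquids and glasses. Their role goes back to Frank [1], who noticed that thirteen Lennard-Jones (LJ) atoms have a lower energy as a centred icosahedron than as a piece of a close-packed crystal. Icosahedral shells also appear when an ion binds twelve helium atoms [2].

Cozzini and Ronchetti [3] asked how far this preference survives in a mixture. They quenched 13-atom clusters of small (S) and large (L) atoms at four size ratios, with all well depths equal. Icosahedra centred on a small atom dominated at moderate size ratios, and they disappeared at $\alpha=1.6$ when small atoms were scarce. Doye and Meyer [4] later followed the putative global minimum up to $\alpha=1.3$. Iwamatsu and Lai [5] and Sabo, Doll and Freeman [6] also varied the well depths.

All these maps come from sampling, which cannot exclude a lower structure that was never visited. Proofs are available only for much smaller systems. The largest free LJ cluster with a certified ground state has seven identical atoms, and both proofs are computer-assisted [7,8]. For twelve points confined to a sphere more is known. The linear programming method of Delsarte, Goethals and Seidel [9] and Yudin [10] shows that the icosahedron minimizes the Coulomb energy [11], and indeed every completely monotonic function of the squared distance [12]. The atoms of a cluster, however, do not lie on a sphere, and the LJ potential is not monotonic.

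Here we remove both obstacles for the cluster $\mathrm{SL}_{12}$. We obtain an explicit unbounded region of parameters in which the icosahedron is provably the ground state. It includes all four size ratios of Ref. [3], but it requires the unlike bond to be stronger than the L–L bond. We do not settle the 13-atom ground state at equal well depths or at other compositions.

Section II defines the model and Section III introduces our tools. Section IV contains the results and their proofs. Section V interprets them and compares them with earlier work.

## II. The Model

Each pair interacts through $4\epsilon[(\sigma/r)^{12}-(\sigma/r)^6]$. As in Ref. [3], $\alpha=\sigma_{LL}/\sigma_{SS}$ and $\sigma_{LS}=(\sigma_{LL}+\sigma_{SS})/2$, and $\eta$ is the number of S atoms. We take $\eta=1$ except in Section V B. Our units are $\epsilon_{LL}$ and $2^{1/6}\sigma_{LL}$, and we put

$$\lambda=\frac{\epsilon_{LS}}{\epsilon_{LL}},\qquad \rho=\frac{\sigma_{LS}}{\sigma_{LL}}=\frac{1+\alpha}{2\alpha},\qquad \mu=\lambda\rho^{12},\qquad \nu=\lambda\rho^6 .$$

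With the S atom at the origin and the L atoms at distinct points $\mathbf x_1,\dots,\mathbf x_{12}\neq0$, the energy is

$$E=\sum_i\left(\frac{\mu}{|\mathbf x_i|^{12}}-\frac{2\nu}{|\mathbf x_i|^{6}}\right)+\sum_{i<j}\left(\frac1{|\mathbf x_i-\mathbf x_j|^{12}}-\frac2{|\mathbf x_i-\mathbf x_j|^{6}}\right).\tag{1}$$

Two unit vectors with scalar product $t$ are at squared distance $s=2-2t$. Let $q=1/\sqrt5$. In a regular icosahedron, 30 pairs have $t=q$, 30 have $t=-q$ and 6 have $t=-1$. The sums $G_p=\sum s^{-p}$ over these pairs are

$$G_3=\frac{753}{32}=23.53125,\qquad G_6=\frac{33753}{2048}=16.48096 .$$

The energy of the centred regular icosahedron is quadratic in $R^{-6}$, where $R$ is its radius. Minimizing gives

$$\beta:=R^6=\frac{12\mu+G_6}{12\nu+G_3},\qquad E_{\rm ico}=-\frac{(12\nu+G_3)^2}{12\mu+G_6}.\tag{2}$$

For $\lambda=\rho=1$ this is the familiar value $-44.3268$.

Let $s_1=2-2q$ be the squared edge of the unit icosahedron, and define

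$$\beta_*=s_1^{-3}=\frac{25+10\sqrt5}{64}=0.740011 .$$

The value $\rho_*=\beta_*^{1/6}=0.95106$ corresponds to $\alpha_*=1.10851$. At this ratio all 42 bonds can have their equilibrium lengths [4]. By (2), $\beta$ lies between $\rho^6$ and $G_6/G_3<0.701$. Therefore

$$\rho\le\rho_*\quad\Longrightarrow\quad 0<\beta\le\beta_* .\tag{3}$$

## III. The Methods of Estimation

We first rewrite the excess energy. Put $\mathbf x_i=Rr_i\mathbf n_i$ with $|\mathbf n_i|=1$, and let

$$t_{ij}=\mathbf n_i\cdot\mathbf n_j,\qquad \xi_i=r_i^{-6},\qquad \zeta_i=\xi_i-1,\qquad Y_{ij}=|r_i\mathbf n_i-r_j\mathbf n_j|^{-6}.$$

Eliminating $\nu$ by means of (2), we find $\beta^2(E-E_{\rm ico})=D(\mu,\beta)$, where

$$D(\mu,\beta)=\mu\sum_i\zeta_i^2+\frac{\beta G_3-G_6}{6}\sum_i\zeta_i+\sum_{i<j}\left(Y_{ij}^2-2\beta Y_{ij}\right)-(G_6-2\beta G_3).\tag{4}$$

For fixed $r_i$ and $\mathbf n_i$, this is an affine function of $(\mu,\beta)$. By (3) it will be enough to prove $D\ge0$ at $\beta=0$ and at $\beta=\beta_*$.

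When one pair is considered we drop the indices of $t$, $s$ and $Y$. We then have

$$Y=\frac{\sqrt{\xi_i\xi_j}}{(s+\kappa)^{3}},\qquad \kappa=\frac{(r_i-r_j)^2}{r_ir_j}\ge0 .\tag{5}$$

Our second tool is the addition theorem for Legendre polynomials, used as in Refs. [9–12]. It gives unit vectors $e_k(\mathbf n)\in\mathbb R^{2k+1}$ such that

$$P_k(\mathbf n\cdot\mathbf n')=e_k(\mathbf n)\cdot e_k(\mathbf n').\tag{6}$$

We write $f=\sum f_kP_k$ for any polynomial $f$. If $f$ has degree at most five, then

$$30f(q)+30f(-q)+6f(-1)=72f_0-6f(1),\tag{7}$$

as one checks on $1,t,\dots,t^5$.

Finally we need three interpolating polynomials. Hermite interpolation at the icosahedral scalar products is the device of Refs. [11,12]. Here we keep the remainders exactly. Let $z=1/s$ and

$$\Pi=\tfrac58(t+1)\left(t^2-\tfrac15\right)=1-\tfrac32s+\tfrac58s^2-\tfrac5{64}s^3 .$$

Its inverse powers have the expansions

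$$\Pi^{-1}=1+\tfrac32s+\tfrac{13}8s^2+\tfrac{101}{64}s^3+\tfrac{47}{32}s^4+\tfrac{43}{32}s^5+\cdots,$$

$$\Pi^{-2}=1+3s+\tfrac{11}2s^2+\tfrac{257}{32}s^3+\tfrac{165}{16}s^4+\tfrac{3129}{256}s^5+\cdots .$$

Let $T_{p,k}(z)$ consist of the terms of $s^{-p}\Pi^{-k}$ with negative powers of $s$. Then $s^{-p}-\Pi^kT_{p,k}$ is a polynomial of degree at most $3k-1$. In particular, $A=s^{-6}-\Pi^2T_{6,2}$ and $B=s^{-3}-\Pi^2T_{3,2}$ are given by

$$32768\,A=78225t^5+201675t^4+162460t^3+28080t^2-15621t-4683,$$

$$512\,B=550t^5+1500t^4+1405t^3+525t^2+97t+35 .$$

The first polynomial we need is

$$a=A-\tfrac{78225}{32768}(t+1)\left(t^2-\tfrac15\right)^2=\frac{61725t^4+96875t^3+29685t^2-9375t-3906}{16384}.$$

It satisfies $a\le s^{-6}$ on $[-1,1)$, with equality at $t=-1$ and tangency at $t=\pm q$.

The other two, $h=A-2\beta_*B+\beta_*^2$ and a quadratic $g$, are characterized by

$$(s^{-3}-\beta_*)^2=h+\Pi^2U,\qquad 2s^{-3}(s^{-3}-\beta_*)=g+2\Pi W,\tag{8}$$

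where

$$U=T_{6,2}-2\beta_*T_{3,2}=z^6+3z^5+5.5z^4+6.5512z^3+5.8724z^2+4.0825z,$$

$$W=T_{6,1}-\beta_*T_{3,1}=z^6+1.5z^5+1.625z^4+0.8381z^3+0.3587z^2+0.1412z .$$

Explicitly,

$$h=(t-q)^2Q(t),\qquad Q=1.21545\,t+1.15392+(t+q)^2(0.79737\,t+1.81863),$$

$$g=(t-q)(0.08827\,t+0.10391).$$

Table I lists the Legendre coefficients. Those of $a$ and $h$ are nonnegative. The decimal coefficients are rounded values of exactly defined numbers in $\mathbb Q(\sqrt5)$, and the numerical inequalities below have margins larger than the rounding.

**Table I.** Legendre coefficients and values at $t=1$.

| $f$ | $f_0$ | $f_1$ | $f_2$ | $f_3$ | $f_4$ | $f_5$ | $f(1)$ |
|---|---|---|---|---|---|---|---|
| $a$ | 1.11902 | 2.97546 | 3.36068 | 2.36511 | 0.86112 | 0 | 10.68140 |
| $h$ | 0.44703 | 0.12252 | 0.59877 | 0.71299 | 0.41569 | 0.10125 | 2.39826 |
| $g$ | −0.01705 | 0.06444 | 0.05885 | 0 | 0 | 0 | 0.10624 |

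## IV. Results

**Theorem.** *Suppose that $0<\rho\le\rho_*$ and $\mu=\lambda\rho^{12}\ge6.4$. Then every configuration satisfies*

$$E-E_{\rm ico}\ \ge\ \frac{\mu-6.396}{\beta^2}\sum_{i=1}^{12}\left(\frac{R^6}{|\mathbf x_i|^6}-1\right)^2 .\tag{9}$$

*Moreover, $E=E_{\rm ico}$ only when the L atoms form a regular icosahedron of radius $R$ centred on the S atom.*

For additive diameters the hypotheses read $\alpha\ge\alpha_*$ and $\lambda\ge6.4\,[2\alpha/(1+\alpha)]^{12}$. Since only $\rho$ enters, nonadditive mixtures are covered too.

We estimate the energy at the two extreme values of $\beta$ and then identify the minimizing structure. Afterwards we examine where the icosahedron fails. We write $y_+=\max(y,0)$.

### A. Energetics of the compressed shell

At $\beta=0$ only the repulsion between L atoms remains in (4).

**Lemma 1.** *Every pair satisfies $Y^2\ge\xi_i\xi_j\,a(t)-\frac1{12}(\xi_i-\xi_j)^2$.*

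*Proof.* Since $r_i/r_j+r_j/r_i=2+\kappa$,

$$\frac{(\xi_i-\xi_j)^2}{\xi_i\xi_j}=\kappa(\kappa+4)(\kappa+1)^2(\kappa+3)^2\ge36\kappa+105\kappa^2+112\kappa^3 .$$

By (5) it suffices to show that

$$(s+\kappa)^{-6}+3\kappa+8\kappa^2+8\kappa^3\ge a(t).\tag{10}$$

Note that $6s_1^{-7}=2.972<3$. If $s\ge s_1$, convexity gives $(s+\kappa)^{-6}\ge s^{-6}-3\kappa\ge a(t)-3\kappa$.

If $s<s_1$, put $y=s_1-s$, so that $0<y<1.106$ and $t=q+y/2$. Then

$$a=s_1^{-6}+6s_1^{-7}y+3.5664y^2+1.5815y^3+0.2355y^4\le s_1^{-6}+6s_1^{-7}y+4y^2+2y^3 .$$

Let $b=(y-\kappa)_+$. We use the binomial series when $y>\kappa$ and the tangent line otherwise. In both cases

$$(s+\kappa)^{-6}\ge s_1^{-6}+6s_1^{-7}(y-\kappa)+21s_1^{-8}b^2+56s_1^{-9}b^3 .$$

The last two coefficients exceed 8. Since $y\le b+\kappa$, we also have $4y^2+2y^3\le8(b^2+\kappa^2+b^3+\kappa^3)$. This proves (10). ∎

We now sum over pairs. Put $Z=\sum\zeta_i$. By (6), the positivity of the $a_k$, and (7),

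$$\sum_{i<j}\xi_i\xi_ja(t_{ij})\ge\frac{a_0}2\Big(\sum\xi_i\Big)^2-\frac{a(1)}2\sum\xi_i^2=G_6+\frac{G_6}6Z+\frac{a_0}2Z^2-\frac{a(1)}2\sum\zeta_i^2 .$$

Also $\sum_{i<j}(\xi_i-\xi_j)^2\le12\sum\zeta_i^2$. The constant and linear terms cancel in (4), and we obtain

$$D(6.4,0)\ge\Big(6.4-\frac{a(1)}2-1\Big)\sum\zeta_i^2\ge0.05\sum\zeta_i^2 .\tag{11}$$

### B. Energetics of the relaxed shell

At $\beta=\beta_*$ the edges of the icosahedron sit at the bottom of the L–L well. Put $c=4/7$.

**Lemma 2.** *If $\xi_i,\xi_j\ge1/5$, then*

$$(Y-\beta_*)^2\ge h(t)+g(t)\,\frac{\zeta_i+\zeta_j}2-c\,(\zeta_i^2+\zeta_j^2).\tag{12}$$

*Proof.* Write $F=s^{-3}$ and $\bar\zeta=(\zeta_i+\zeta_j)/2$.

*The case $t\le q$.* Here $F\le\beta_*$. By (5) and the inequality of arithmetic and geometric means, $Y-F\le\bar\zeta F$. Using (8),

$$(Y-\beta_*)^2\ge(F-\beta_*)^2+2(F-\beta_*)(Y-F)\ge h+\Pi^2U+(g+2\Pi W)\bar\zeta\ge h+g\bar\zeta-\frac{W^2}U\bar\zeta^2 .$$

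In this range $0<z\le1/s_1<1$. Hence $W\le W(1/s_1)<3.6$, and

$$U-4W\ge3(z^3-z^6)+3(z^2-z^5)+(z-z^4)\ge0 .$$

Thus $W^2/U\le0.9$. Since $\bar\zeta^2\le(\zeta_i^2+\zeta_j^2)/2$ and $0.45<c$, (12) follows.

*The case $t>q$.* Now $0\le g\le0.1922(t-q)$. For each of the two atoms, $g\zeta/2-c\zeta^2$ is at most $g^2/(16c)$, and it is at most $-c\zeta^2$ if $\zeta\le0$. Put $w=\min(1,\xi_i,\xi_j)$, so that $1/5\le w\le1$. The right side of (12) is then at most

$$h+\frac{g^2}{8c}-c(1-w)^2 .$$

Let $v=s/s_1\in[0,1)$. Then $t-q=(1-q)(1-v)$, and

$$h+\frac{g^2}{8c}\le(1-v)^2K(v),\qquad K(v)=(1-q)^2\,[Q(t)+0.0081].$$

The function $K$ decreases with $v$, and

$$K(0)<2.41,\qquad K(0.45)<1.70,\qquad K(0.5)<1.63 .$$

We first dispose of two extreme situations. If one atom has $\zeta\ge3$, the right side of (12) is below $2.41+0.054\zeta-c\zeta^2<0$. We may therefore assume that both radii lie in $[4^{-1/6},5^{1/6}]$. Call them $r\ge r'$. The squared distance is

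$$(r-r')^2+rr's=\Big(1-\frac{r'}r\Big)\,r(r-r')+\frac{r'}r\,r^2s\le\max\{r(r-r'),\,r^2s\}.$$

If the maximum is $r(r-r')$, it is below $0.68$. Then $Y>3$, so $(Y-\beta_*)^2>2.41$ and (12) holds.

Otherwise $v>0$ and $Y\ge wF=\beta_*w/v^3$. It remains to prove

$$\Lambda:=\beta_*^2\left(w/v^3-1\right)_+^2+c(1-w)^2\ge(1-v)^2K(v).\tag{13}$$

Suppose that $v\ge1/2$. The Cauchy–Schwarz inequality, applied to $1-v^3\le(1-w)+(w-v^3)_+$, gives

$$(1-v^3)^2\le\left(\tfrac74+v^6/\beta_*^2\right)\Lambda .$$

So (13) follows from

$$(1+v+v^2)^2\ge1.63\left(\tfrac74+v^6/\beta_*^2\right).$$

At $v=1/2$ the two sides are $3.0625$ and less than $2.9$. On $[1/2,1]$ the derivative of the left side is at least $18v^5$, and that of the right side is less than $17.9v^5$. The inequality therefore holds on the whole interval.

Suppose that $v<1/2$. Then $\Lambda$ increases with $w$ on $[1/5,1]$, because $\frac12\partial_w\Lambda\ge8(0.6)\beta_*^2-0.8c>0$. Hence

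$$\Lambda\ge\beta_*^2\Big(\frac1{5v^3}-1\Big)^2+0.64c .$$

This lower bound and the right side of (13) both decrease with $v$. Three intervals suffice:

- For $0.45\le v<0.5$, we have $\Lambda>0.56$, while the right side is below $0.55^2\times1.70<0.52$.
- For $0.4\le v<0.45$, we have $\Lambda>1.14$, while the right side is below $0.6^2\times2.41<0.87$.
- For $0<v<0.4$, we have $\Lambda>2.8$, while the right side is below $2.41$. ∎

We can now sum over the cluster. Let $\gamma=(\beta_*G_3-G_6)/6=0.15540$ and

$$\Phi(m)=\tfrac12\left[h_0m^2-h(1)m\right].$$

Equations (7) and (8) give

$$\Phi(12)=G_6-2\beta_*G_3+66\beta_*^2,\qquad 12g_0-g(1)=-2\gamma .$$

Thus (4) becomes

$$D(6.4,\beta_*)=\sum_i\left(6.4\zeta_i^2+\gamma\zeta_i\right)+\sum_{i<j}(Y_{ij}-\beta_*)^2-\Phi(12).\tag{14}$$

Let $I$ be the set of atoms with $\xi_i\ge1/5$. Let $\ell$ be the number of remaining, distant atoms, and put $m=12-\ell$. We apply Lemma 2 to the pairs within $I$ and bound the terms of all other pairs below by zero.

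Define $M_k=\sum_Ie_k(\mathbf n_i)$ and $N_k=\sum_I\zeta_ie_k(\mathbf n_i)$. By (6), the sums over pairs in $I$ are

$$\sum h(t_{ij})=\Phi(m)+\tfrac12\sum_{k=1}^5h_k|M_k|^2,\tag{15}$$

$$\sum g(t_{ij})\frac{\zeta_i+\zeta_j}2=-\Big(\gamma+\frac{\ell g_0}2\Big)\sum_I\zeta_i+\tfrac12\sum_{k=1}^2g_k\,N_k\cdot M_k .$$

We have $|N_k|^2\le12\sum_I\zeta_i^2$. Completing the squares, the terms containing $M_k$ add up to at least

$$-\frac32\Big(\frac{g_1^2}{h_1}+\frac{g_2^2}{h_2}\Big)\sum_I\zeta_i^2\ge-0.06\sum_I\zeta_i^2 .$$

The last term of (12) contributes at least $-11c\sum_I\zeta_i^2$. Since $6.4-11c-0.06>0.054$ and $|g_0|/2<0.01$, we arrive at

$$D(6.4,\beta_*)\ge\sum_I\left(0.054\zeta_i^2-0.01\ell|\zeta_i|\right)+\Phi(12-\ell)-\Phi(12)+\sum_{i\notin I}\left(6.4\zeta_i^2+\gamma\zeta_i\right).$$

The three parts are bounded as follows.

- Since $0.05\zeta^2-0.01\ell|\zeta|\ge-0.0005\ell^2$, the first sum is at least $0.004\sum_I\zeta_i^2-0.006\ell^2$.
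- By Table I, $\Phi(12-\ell)-\Phi(12)\ge-4.166\ell+0.223\ell^2$.
- A distant atom has $-1<\zeta_i<-0.8$, so it contributes more than $3.971$ to the last sum.

Because $\ell^2\ge\ell$, the total is at least $0.004\sum_I\zeta_i^2+0.02\ell$. Each distant atom has $\zeta_i^2<1$, and therefore

$$D(6.4,\beta_*)\ge0.004\sum_{i=1}^{12}\zeta_i^2 .\tag{16}$$

### C. Icosahedral structures

*Proof of the Theorem.* By (3), $\theta=\beta/\beta_*$ lies in $(0,1]$. Since $D$ is affine,

$$D(\mu,\beta)=(\mu-6.4)\sum\zeta_i^2+(1-\theta)\,D(6.4,0)+\theta\,D(6.4,\beta_*).$$

Inequalities (11) and (16) now give (9).

If $E=E_{\rm ico}$, then all $\zeta_i$ vanish and $D(6.4,\beta_*)=0$. Equations (8), (14) and (15) reduce to

$$0=\sum_{i<j}\Pi(t_{ij})^2\,U(1/s_{ij})+\tfrac12\sum_{k=1}^5h_k|M_k|^2 .$$

As $U>0$, every $t_{ij}$ equals $q$, $-q$ or $-1$.

Take $\mathbf n_1$ as the north pole. At most one point lies at the south pole, and the others lie on the two circles at heights $\pm q$. Two points on the same circle, with azimuths differing by $\varphi$, have $t=\frac15+\frac45\cos\varphi$. This forces $\varphi=72^\circ$ or $144^\circ$, so each circle holds at most five points.

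Twelve points therefore require both poles and two regular pentagons. Between the pentagons $t=-\frac15+\frac45\cos\varphi$, which forces $\varphi=36^\circ$, $108^\circ$ or $180^\circ$. This is the regular icosahedron. ∎

### D. The case $\alpha=1.6$ and larger size ratios

The combination $\mu=\lambda\rho^{12}$ also governs the loss of the icosahedron.

**Proposition.** *(i) The centred regular icosahedron is not a local minimum if $72\mu+11G_3\rho^6<5G_6$. For $\lambda=1$ this holds whenever $\alpha\ge1.585$.*

*(ii) For $\mu=2.5$ and all sufficiently large $\alpha$, it is not a global minimum.*

*Proof.* (i) At the icosahedron, the Laplacian of $E$ with respect to the position of the S atom is $12(132\mu R^{-14}-60\nu R^{-8})$. It is negative when $11\mu<5\nu\beta$. By (2), this is the stated condition. For $\lambda=1$ it holds when $\rho^6<0.29426$, and hence when $\alpha\ge1.585$.

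(ii) Send three L atoms far away and place the other nine on a sphere, in a tricapped trigonal prism. Take three directions at each of the heights $\pm\sqrt5/3$, with azimuths $0^\circ,120^\circ,240^\circ$. Take three more on the equator, with azimuths $60^\circ,180^\circ,300^\circ$.

The values of $s$ are $\frac43,\frac{20}9,3,\frac{10}3,\frac{32}9$, with multiplicities $18,3,3,6,6$. Hence $\sum s^{-3}>8.27$ and $\sum s^{-6}<3.24$. At $\rho=1/2$ and $\mu=2.5$ we have $\nu=160$. Optimizing the radius gives an energy below

$$-\frac{(1440+8.27)^2}{22.5+3.24}<-81400,$$

whereas $E_{\rm ico}>-81300$. The inequality persists for $\rho$ near $1/2$, that is, for large $\alpha$. ∎

The point $\alpha=1.6$, $\eta=1$ was singled out in Ref. [3], because no icosahedron centred on the S atom was found there. Part (i) shows that the regular one is indeed unstable at that point. It does not exclude a distorted cage with the S atom off centre. At the same size ratio, the Theorem makes the regular icosahedron the unique ground state once $\lambda\ge77.4$. Table II gives further values.

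**Table II.** Proved bounds on $\lambda$. A dash means that part (i) of the Proposition gives no condition.

| $\alpha$ | $\alpha_*$ | 1.25 | 1.33 | 1.4 | 1.6 | 2 | $\to\infty$ |
|---|---|---|---|---|---|---|---|
| unique ground state for $\lambda\ge$ | 11.7 | 22.7 | 31.4 | 40.7 | 77.4 | 202.1 | 26215 |
| unstable for $\lambda\le$ | – | – | – | – | 1.33 | 15.9 | 4457 |

## V. Discussion

### A. Interpretation of the Results

No size ratio above $\alpha_*$ rules out the icosahedron by itself. The decisive quantity is $\mu$, the ratio between the $r^{-12}$ coefficients of the S–L and L–L potentials. A smaller central atom compresses the shell, and a deeper well compensates for this. At large $\alpha$ the Theorem and the Proposition determine the necessary depth to within a factor $6.4/2.5<2.6$.

Equation (4) also constrains the shape of the structure diagram. The set of $(\mu,\beta)$ for which $D\ge0$ on all configurations is an intersection of half-planes, and it is preserved when $\mu$ increases. In these coordinates the icosahedral region is therefore convex, with no holes or separate islands. Any further certified point would enlarge the proved region to a convex hull.

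The constant 6.4 is not claimed to be optimal. In Section IV B an atom that leaves the shell is credited with eleven ideal L–L bonds, and its bond to the centre must outweigh them. This is a main reason why the proof does not reach $\lambda=1$.

### B. Equal well depths

Several small atoms can act together as one strongly binding centre. This yields an icosahedral ground state for the potential of Ref. [3] itself, although in a much larger cluster.

**Corollary.** *Let all well depths be equal, and consider twelve L atoms and a fixed number $\eta\ge26215$ of S atoms. As $\alpha\to\infty$, the ground states converge, up to rigid motions and relabelling, to a regular icosahedron of L atoms with all S atoms at its centre.*

*Proof.* Let $E^{(j)}$ be the energy (1), with $\lambda=\eta$, of the twelve L atoms and the $j$-th S atom. The total energy is

$$E_{SS}+\frac1\eta\sum_jE^{(j)},$$

where $E_{SS}$ collects the S–S pairs. The infimum $E_\eta$ of $E_{SS}$ does not depend on $\alpha$. For $\alpha\ge\alpha_*$ the Theorem gives $E^{(j)}\ge E_{\rm ico}$, because $\mu\ge\eta/4096>6.4$.

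Place a nearly optimal S cluster, whose diameter is $O(1/\alpha)$, at the centre of the icosahedron. This trial state shows that the ground state energy is at most $E_\eta+E_{\rm ico}+o(1)$. Hence $E^{(j)}-E_{\rm ico}\to0$ for every $j$. By (9), every S–L distance tends to the radius $R$ belonging to $\rho=1/2$.

Fix the first S atom at the origin. The L positions are then bounded, and the energy bound keeps them apart. Any limit of them minimizes (1) at $\rho=1/2$, so it is a centred regular icosahedron. Every other S atom becomes equidistant from its vertices and therefore tends to the centre. ∎

### C. Comparison with Earlier Work

Cozzini and Ronchetti [3] identified regions where icosahedra dominate and where they vanish, on a finite grid of parameters. For one small atom we obtain proved statements of both kinds on continuous regions, with the well depth as a second parameter. On their line $\lambda=1$, the instability bound $1.585$ falls between the ratio $1.4$, where they observed the S-centred icosahedron, and $1.6$, where they did not.

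The tendency of small atoms to gather in a core was reported in Refs. [3,5]. Doye and Meyer [4] found cores of tiny atoms when the size ratio was left free. The Corollary proves this behaviour in one limit and determines the surrounding cage.

The certified results for seven atoms [7,8] concern identical atoms and rely on computer subdivision of configuration space. Ours concerns thirteen atoms, holds on a two-parameter region, and can be checked by hand, but it needs a strongly bound centre.

On the sphere, Cohn and Kumar [13] have also applied linear programming bounds to potentials modelled on the LJ form. The new elements here are the pair inequalities of Lemmas 1 and 2, which allow the radii to vary, the treatment of distant atoms, and the affine reduction (4).

## VI. Conclusion

We have proved that the centred regular icosahedron is the unique ground state of the binary LJ cluster $\mathrm{SL}_{12}$ for every $\alpha\ge\alpha_*$, provided that $\lambda\rho^{12}\ge6.4$. At large size ratio this condition is sharp to within a factor 2.6. To our knowledge it is the first proof of an icosahedral ground state for an unconstrained LJ cluster. The 13-atom problem with equal well depths, including the monatomic case, remains open.

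## References

[1] F. C. Frank, Proc. R. Soc. London A **215**, 43 (1952).

[2] E. Coccia *et al.*, *Bosonic helium droplets with cationic impurities: onset of electrostriction and snowball effects from quantum calculations*, arXiv:physics/0702169.

[3] S. Cozzini and M. Ronchetti, Phys. Rev. B **53**, 12040 (1996); arXiv:cond-mat/9511107.

[4] J. P. K. Doye and L. Meyer, *The structure of binary Lennard-Jones clusters: the effects of atomic size ratio*, arXiv:cond-mat/0604250.

[5] M. Iwamatsu and S. K. Lai, *Lowest-energy structures of 13-atom binary clusters: do icosahedral clusters exist in binary liquid alloys?*, arXiv:0705.4555.

[6] D. Sabo, J. D. Doll and D. L. Freeman, *Taming the rugged landscape: production, reordering, and stabilization of selected cluster inherent structures in the* $X_{13-n}Y_n$ *system*, arXiv:physics/0403101.

[7] L. Shen, *On the seven-particle clusters of Lennard-Jones and Thomson*, arXiv:2611.09925.

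[8] X. Li, *Exact global optimality and uniqueness of six- and seven-particle Lennard-Jones clusters via spectral Gram relaxations*, arXiv:2611.37098.

[9] P. Delsarte, J. M. Goethals and J. J. Seidel, Geom. Dedicata **6**, 363 (1977).

[10] V. A. Yudin, Discrete Math. Appl. **3**, 75 (1993).

[11] N. N. Andreev, East J. Approx. **2**, 459 (1996).

[12] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[13] H. Cohn and A. Kumar, *Algorithmic design of self-assembling structures*, arXiv:0906.3550.
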